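\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\IC{\mathbb{C}}
\def\IR{\mathbb{R}}
\def\IT{\mathbb{T}}
\def\E{\mathbb{E}}
\def\En{\mathcal{E}}
\def\CN{\mathcal{CN}}
\def\He{\mathrm{H}}
\def\ev{\mathbf{e}}
\def\diag{\operatorname{diag}}
\def\Res{\operatorname{Res}}
\def\dc{\chi_{\mathrm{dc}}}

\begin{document}
\title{Degrees of Freedom of Stationary Bandlimited MIMO Fading Channels without A Priori Channel State Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the number of degrees of freedom (capacity pre-log) of the noncoherent MIMO Rayleigh channel with stationary bandlimited fading, for any number $T$ of transmit antennas, any number $R$ of receive antennas, and any Doppler bandwidth $\mu\in(0,1)$. It is the value of an explicit max--min problem for real functions on the circle, with a linear objective and one quadratic constraint. We show that this value coincides with the dimension count $\max_{m\le T}\min\{m,R(1-m\mu)\}$ for every $\mu$ if and only if $T\le2$ or $R\le4$. For all other arrays it is strictly larger at some bandwidths. The excess is achieved by signals whose spatial structure changes over a number of channel uses proportional to the logarithm of the SNR.
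\end{abstract}

\section{Introduction}\label{sec:intro}
When the receiver knows the fading, the capacity of a multiple-input multiple-output (MIMO) channel with $T$ transmit and $R$ receive antennas grows as $\min\{T,R\}\log\rho$ with the signal-to-noise ratio (SNR) $\rho$ \cite{te99}. In the \emph{noncoherent setting}, only the law of the fading is known. The factor $\chi$ in front of $\log\rho$, called the number of degrees of freedom, then accounts for the cost of learning the channel.

Most exact results on $\chi$ concern fading that is independent from block to block. Fading that is constant within a block \cite{maho99} was settled by Zheng and Tse \cite{zhts02}. For fading that varies within a block \cite{live04}, Morgenshtern \emph{et al.} \cite{mo13} found that additional receive antennas can increase $\chi$. Koliander \emph{et al.} \cite{ko14} determined $\chi$ for MIMO channels with many receive antennas and a different, generic correlation on each link. Further block models are treated in \cite{kazh14,ngo20,xi26}. Two questions left open in \cite{ko14} are what happens when all links have the same correlation, and how to treat stationary fading.

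\subsection{From Block Fading to Stationary Fading}
We consider the standard stationary model, in which the links are independent Gaussian processes with a common Doppler spectrum that occupies an interval of length $\mu$. Under a peak-power constraint, Lapidoth \cite{la05} proved $\chi=1-\mu$ for $T=R=1$, and Koch and Lapidoth \cite{kola05} extended this to $R=1$. Etkin and Tse \cite{etts06} proved $\chi\ge m(1-m\mu)$ with $m=\min\{T,R\}$. The MIMO problem is recorded as open in \cite{as13}, and the case $T=1$ in \cite{mo13}. A formula of the Etkin--Tse type, with $m$ capped at $1/(2\mu)$, was put forward as the exact value in \cite{sasl08}. Our results show that it does not hold in general: for $T=R=2$ and $1/4<\mu\le1/2$, for instance, $\chi=1$.

\subsection{Main Result}
We determine $\chi$ for all $T$, $R$, and $\mu$ (Theorem~\ref{th:main}). The answer is a variational formula that contains no random variable, no SNR, and no block length. It is the same under peak-power and average-power constraints, it does not depend on the shape of the spectrum, and it depends on $T$ only through $\min\{T,R\}$.

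\subsection{Comparison with Dimension Counting}
With $m$ active antennas, the receiver obtains $R$ equations per channel use for $m$ data symbols and $Rm\mu$ fading parameters. The counting argument of \cite{mo13,ko14} thus suggests the value
\begin{equation}\label{eq:dc}
\dc\triangleq\max_{m\in\{0,\dots,T\}}\min\{m,\,R(1-m\mu)\}.
\end{equation}
From our formula we deduce that $\chi=\dc$ for all $\mu$ exactly when $T\le2$ or $R\le4$. For the remaining arrays, $\chi=\dc$ outside explicit intervals around certain bandwidths at which the best $m$ in \eqref{eq:dc} changes, and $\chi>\dc$ at these bandwidths. Inside the intervals we have no closed form for the variational value.

\subsection{Proof Techniques}
The upper bound rests on two inequalities that we have not found in the literature. The first bounds the output entropy by the logarithm of a determinant that is multilinear in the received vectors. The second is a monotonicity property of the constant in the Szeg\H{o}--Widom theorem \cite{wi76}. We apply it to the maximum-entropy matrix weight \cite{dgk78,dps08} of an arbitrary codeword.

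For the lower bound, we follow \cite{mo13,ko14} in reducing the output entropy to a Jacobian, and \cite{ko14} in counting preimages by B\'ezout's theorem. For block fading it suffices that the Jacobian is nonzero. Here the block length grows with $\rho$, and we need the size of the Jacobian. We choose the inputs as iterated Cauchy transforms, known in approximation theory as Nikishin systems \cite{ni80}. One coefficient of the Jacobian is then a product of Cauchy determinants, and convex duality shows that the two bounds agree.

\subsection{Notation}
Logarithms are natural, $s^+=\max\{s,0\}$, and $\ev_i$ is the $i$th unit vector. An integral without limits is a mean over the unit circle $\IT$, and $\hat g_m$ are the Fourier coefficients of $g$. For real Lipschitz functions on $\IT$ we set
\begin{equation}\label{eq:douglas}
\En(f,g)\triangleq\sum_{m\ge1}m\operatorname{Re}\big(\hat f_m\overline{\hat g_m}\big)=\frac12\iint\frac{(f(z)-f(z'))(g(z)-g(z'))}{|z-z'|^2}
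\end{equation}
and call $\En(g)\triangleq\En(g,g)$ the \emph{energy} of $g$. For vector functions we sum over the components. By \eqref{eq:douglas}, composition with a map that is $1$-Lipschitz in the Euclidean norm does not increase the energy. We also set $\En^*(g)\triangleq\sum_{m\ge1}|\hat g_m|^2/m$. The determinant of a Hermitian form on polynomials is taken in the monomial basis.

\subsection{Organization of the Paper}
Section~\ref{sec:model} gives the model and Section~\ref{sec:main} the results. Section~\ref{sec:prelim} collects tools. The upper and lower bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Five appendices contain the remaining proofs.

\section{System Model}\label{sec:model}
The output at time $k\in\mathbb Z$ is
\begin{equation}\label{eq:model}
y_k=H_kx_k+w_k,\qquad x_k\in\IC^T,\quad y_k\in\IC^R.
\end{equation}
The noise has i.i.d.\ $\CN(0,1)$ entries. The $RT$ entries of $H_k$ are independent copies of a stationary, circularly symmetric Gaussian process $(h_k)$ of unit variance. Input, fading, and noise are independent. We assume that $(h_k)$ has a spectral density that vanishes outside an interval of length $\mu\in(0,1)$ and is bounded away from zero on every compact subset of the interior of this interval. The flat and the Clarke--Jakes spectra are examples. We put $\nu\triangleq R\mu$.

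As in \cite{la05}, the capacity is $C(\rho)=\lim_{n}n^{-1}\sup I(x^n;y^n)$. The supremum is taken under the peak constraint $\|x_k\|^2\le\rho$ or under the average constraint $\sum_k\E\|x_k\|^2\le n\rho$. Our results hold for both, and also if the limit in $n$ is read as a limit inferior or superior. The number of degrees of freedom is $\chi\triangleq\lim_{\rho\to\infty}C(\rho)/\log\rho$.

\section{Characterization of the Number of Degrees of Freedom}\label{sec:main}
\subsection{Main Result}
A \emph{profile} is a vector $\alpha=(\alpha_1,\dots,\alpha_R)$ of real trigonometric polynomials with
\[
1\ge\alpha_1\ge\dots\ge\alpha_R\ge0,\qquad\alpha_i=0\ \text{ for }i>T.
\]
A real Lipschitz vector function $\beta$ on $\IT$ is a \emph{flattening} of $\alpha$, written $\beta\trianglelefteq\alpha$, if
\[
0\le\beta_j-\beta_{j+1}\le\alpha_j-\alpha_{j+1}\quad\text{for all }j.
\]
Define the linear function
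\begin{align}
\ell(\alpha,\beta)&\triangleq R\alpha_1-\nu\sum_{i=1}^R\alpha_i-\sum_{j=1}^{R-1}\big(R-j(1+\nu)\big)(\beta_j-\beta_{j+1})\label{eq:ell}\\
&=\sum_{i=1}^R\big[\beta_i+\alpha_1-\beta_1+\nu(\beta_i-\beta_R-\alpha_i)\big]\label{eq:ell2}
\end{align}
and the values
\begin{equation}\label{eq:formula}
\Upsilon(\alpha)\triangleq\inf\Big\{\int\ell(\alpha,\beta):\ \beta\trianglelefteq\alpha,\ \En(\beta)\le\En(\alpha)\Big\},\qquad\chi^*\triangleq\sup_{\text{profiles }\alpha}\Upsilon(\alpha).
\end{equation}

\begin{theorem}\label{th:main}
For all $T,R\ge1$ and $\mu\in(0,1)$, the number of degrees of freedom of the channel \eqref{eq:model} exists and is given by $\chi=\chi^*$.
\end{theorem}
\begin{IEEEproof}
Combine Theorem~\ref{th:upper} in Section~\ref{sec:upper} and Theorem~\ref{th:lower} in Section~\ref{sec:lower}.
\end{IEEEproof}

The formula has the following informal reading. The circle is one period of the signaling scheme, and $\rho^{\alpha_i(z)}$ is the power in the $i$th strongest spatial direction at time $z$. The gaps of $\beta$ are the parts of the gaps of $\alpha$ that the receiver can resolve. Constant profiles give \eqref{eq:dc}. Levels that vary in time change the entropies by an energy times $\log^2\rho$ per period. This affects $\chi$ when the period is of order $\log\rho$, and it is the origin of the constraint in \eqref{eq:formula}.

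\subsection{When Dimension Counting Is Exact}
\begin{theorem}\label{th:closed}
Let $t\triangleq\lfloor R/(1+\nu)\rfloor$ and $r\triangleq\sqrt{1-(t+1)/R}$. Then $\dc\le\chi\le R/(1+\nu)$, and the following properties hold:
\begin{enumerate}
\item[(i)] $\chi=\dc$ if $T\le t$, or if $t(R-t)\le R$, or if $\mu\notin\big(\frac{R-t}{tR(1+r)},\frac{r}{t+1}\big)$.
\item[(ii)] $\chi>\dc$ if $T>t$, $t(R-t)>R$, and $\mu=\frac{R-t}{R(t+1)}$.
\item[(iii)] If $\nu$ is fixed, $T\ge R$, and $R\to\infty$, then $\chi=R/(1+\nu)-o(1)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:closed}.
\end{IEEEproof}

\begin{cor}
We have $\chi=\dc$ for all $\mu\in(0,1)$ if and only if $T\le2$ or $R\le4$.
\end{cor}
\begin{IEEEproof}
The inequality $t(R-t)\le R$ holds when $t\le1$ or $R\le4$, so (i) gives sufficiency. If $T\ge3$ and $R\ge5$, then (ii) applies to $\mu=(R-2)/(3R)$, for which $t=2$.
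\end{IEEEproof}

For example, let $T=3$ and $R=5$. Then $\chi=\dc$ for all $\mu\notin(0.183,0.211)$. At $\mu=1/5$, the dimension count gives $2$ for both two and three active antennas, whereas $\chi>2$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Reduction to Blocks}
Fix a small $\eta>0$ such that $1/\eta$ is an integer. We divide time into blocks of length $N$ and call $z_k\triangleq e^{2\pi\mathrm ik/N}$ the \emph{nodes}. Time $k$ is \emph{active} if $\eta N\le(k\bmod N)\le(1-\eta)N$. Multiplying $h_k$ by a known phase changes no entropy or mutual information, and we suppress such phases.

\begin{lemma}\label{lem:blocks}
For large $\rho$ there are a multiple $N$ of $1/\eta$ with $N\ge\log^2\rho$ and $\log N=o(\log\rho)$, and integers $(\mu-5\eta)N\le Q_-\le\mu N\le Q_+\le(\mu+3\eta)N$, such that the following hold at the active times:
\begin{enumerate}
\item[(a)] In each block, $h_k=p(z_k)+e_k$, where $p$ is a random polynomial of degree less than $Q_+$, $\E\int|p|^2\le1$, and $\E|e_k|^2\le1/\rho$. Both $p$ and $e_k$ are linear in $(h_k)$.
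\item[(b)] The covariance $K$ of $(h_k)$ satisfies $K+\rho^{-1}I\succeq cK'$, with $c\in(0,1]$ independent of $\rho$. Here $K'$ is the covariance of a process that equals $p(z_k)$ in each block, where $p$ has degree less than $Q_-$ and i.i.d.\ $\CN(0,1/N)$ coefficients, drawn independently for each block.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:blocks}.
\end{IEEEproof}

We write $A\lesssim A'$ if $A\le A'+C\eta N\log\rho+o(N\log\rho)$ with $C$ independent of $\eta$. Terms $O(N\log N)$ are negligible in this sense.

For an input block $x$, consider on row polynomials $p$ with values in $\IC^{1\times T}$ the form
\[
\|p\|_x^2\triangleq\int\|p\|^2+\frac1N\sum_{k=1}^N|p(z_k)x_k|^2.
\]
Let $f_q(x)$ be its log-determinant on the polynomials of degree less than $q$. By Sylvester's identity, $f_q(x)$ is the log-determinant of the output covariance at one antenna, given $x$, when the links are polynomials of degree less than $q$ with i.i.d.\ $\CN(0,1/N)$ coefficients.

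\subsection{Toeplitz Determinants}
A \emph{weight} $W$ is a Lipschitz function on $\IT$ with positive definite $n\times n$ values. Let $D_q(W)$ be the log-determinant of $\int pWp^{\He}$ on row polynomials of degree less than $q$. By the Szeg\H{o}--Widom theorem \cite{wi76}, the limit
\[
\Lambda(W)\triangleq\lim_{q\to\infty}\Big[D_q(W)-q\int\log\det W\Big]
\]
exists and is finite. The increments of $D_q$ are log-determinants of prediction errors, so they decrease to $\int\log\det W$. Hence
\begin{equation}\label{eq:szego}
D_q(W)-q\int\log\det W\quad\text{is nondecreasing in $q$ and lies in }[0,\Lambda(W)].
\end{equation}
Let $e^{\alpha_1}\ge\dots\ge e^{\alpha_n}$ be the eigenvalues of $W$. For $\beta\trianglelefteq\alpha$, let $W[\beta]$ have the eigenvectors of $W$ and the eigenvalues $e^{\beta_i}$.

\begin{lemma}\end{lemma}
\end{document}
```

The listing above is cut off; the complete paper follows.

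```latex
\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\IC{\mathbb{C}}
\def\IT{\mathbb{T}}
\def\E{\mathbb{E}}
\def\En{\mathcal{E}}
\def\CN{\mathcal{CN}}
\def\He{\mathrm{H}}
\def\ev{\mathbf{e}}
\def\diag{\operatorname{diag}}
\def\Res{\operatorname{Res}}
\def\dc{\chi_{\mathrm{dc}}}

\begin{document}
\title{Degrees of Freedom of Stationary Bandlimited MIMO Fading Channels without A Priori Channel State Information}
\author{}
\maketitle

\begin{abstract}
We determine the number of degrees of freedom (capacity pre-log) of the noncoherent MIMO Rayleigh channel with stationary bandlimited fading, for any number $T$ of transmit antennas, any number $R$ of receive antennas, and any Doppler bandwidth $\mu\in(0,1)$. It is the value of an explicit max--min problem for real functions on the circle, with a linear objective and one quadratic constraint. This value coincides with the dimension count $\max_{m\le T}\min\{m,R(1-m\mu)\}$ for every $\mu$ if and only if $T\le2$ or $R\le4$. For all other arrays it is strictly larger at some bandwidths. The excess is achieved by signals whose spatial structure changes over a number of channel uses proportional to the logarithm of the SNR.
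\end{abstract}

\section{Introduction}
When the receiver knows the fading, the capacity of a multiple-input multiple-output (MIMO) channel with $T$ transmit and $R$ receive antennas grows as $\min\{T,R\}\log\rho$ with the signal-to-noise ratio (SNR) $\rho$ \cite{te99}. In the \emph{noncoherent setting}, only the law of the fading is known. The factor $\chi$ in front of $\log\rho$, called the number of degrees of freedom, then accounts for the cost of learning the channel.

Most exact results on $\chi$ concern fading that is independent from block to block. Fading that is constant within a block was settled by Zheng and Tse \cite{zhts02}. For fading that varies within a block \cite{live04}, Morgenshtern \emph{et al.} \cite{mo13} found that additional receive antennas can increase $\chi$. Koliander \emph{et al.} \cite{ko14} determined $\chi$ for MIMO channels with many receive antennas and a different, generic correlation on each link. Further block models are treated in \cite{kazh14,ngo20,xi26}. Two questions left open in \cite{ko14} are what happens when all links have the same correlation, and how to treat stationary fading.

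\subsection{From Block Fading to Stationary Fading}
We consider the standard stationary model, in which the links are independent Gaussian processes with a common Doppler spectrum that occupies an interval of length $\mu$. Under a peak-power constraint, Lapidoth \cite{la05} proved $\chi=1-\mu$ for $T=R=1$, and Koch and Lapidoth \cite{kola05} extended this to $R=1$. Etkin and Tse \cite{etts06} proved $\chi\ge m(1-m\mu)$ with $m=\min\{T,R\}$. The MIMO problem is recorded as open in \cite{as13}, and the case $T=1$ in \cite{mo13}. A formula of the Etkin--Tse type, with $m$ capped at $1/(2\mu)$, was put forward as the exact value in \cite{sasl08}. It does not hold in general: for $T=R=2$ and $1/4<\mu\le1/2$, for instance, we obtain $\chi=1$.

\subsection{Main Result}
We determine $\chi$ for all $T$, $R$, and $\mu$ (Theorem~\ref{th:main}). The answer is a variational formula that contains no random variable, no SNR, and no block length. It is the same under peak-power and average-power constraints, it does not depend on the shape of the spectrum, and it depends on $T$ only through $\min\{T,R\}$.

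\subsection{Comparison with Dimension Counting}
With $m$ active antennas, the receiver obtains $R$ equations per channel use for $m$ data symbols and $Rm\mu$ fading parameters. The counting argument of \cite{mo13,ko14} thus suggests the value
\begin{equation}\label{eq:dc}
\dc\triangleq\max_{m\in\{0,\dots,T\}}\min\{m,\,R(1-m\mu)\}.
\end{equation}
From our formula we deduce that $\chi=\dc$ for all $\mu$ exactly when $T\le2$ or $R\le4$. For the remaining arrays, $\chi>\dc$ at certain bandwidths where the best $m$ in \eqref{eq:dc} changes, and $\chi=\dc$ outside explicit intervals around these bandwidths. Inside the intervals we have no closed form for the variational value.

\subsection{Proof Techniques}
The upper bound rests on two inequalities that appear to be new. The first bounds the output entropy by the logarithm of a determinant that is multilinear in the received vectors. The second is a monotonicity property of the constant in the Szeg\H{o}--Widom theorem \cite{wi76}. We apply it to the maximum-entropy matrix weight \cite{dgk78,dps08} of an arbitrary codeword.

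For the lower bound, we follow \cite{mo13,ko14} in reducing the output entropy to a Jacobian, and \cite{ko14} in counting preimages by B\'ezout's theorem. For block fading it suffices that the Jacobian is nonzero. Here the block length grows with $\rho$, and we need the size of the Jacobian. We choose the inputs as iterated Cauchy transforms, known in approximation theory as Nikishin systems \cite{ni80}. One coefficient of the Jacobian is then a product of Cauchy determinants, and convex duality shows that the two bounds agree.

\subsection{Notation}
Logarithms are natural, $s^+=\max\{s,0\}$, and $\ev_i$ is the $i$th unit vector. An integral without limits is a mean over the unit circle $\IT$, and $\hat g_m$ are the Fourier coefficients of $g$. For real Lipschitz functions on $\IT$ we set
\begin{equation}\label{eq:douglas}
\En(f,g)\triangleq\sum_{m\ge1}m\operatorname{Re}\big(\hat f_m\overline{\hat g_m}\big)=\frac12\iint\frac{(f(z)-f(z'))(g(z)-g(z'))}{|z-z'|^2}
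\end{equation}
and call $\En(g)\triangleq\En(g,g)$ the \emph{energy} of $g$. For vector functions we sum over the components. By \eqref{eq:douglas}, composition with a map that is $1$-Lipschitz in the Euclidean norm does not increase the energy. We also set $\En^*(g)\triangleq\sum_{m\ge1}|\hat g_m|^2/m$. The determinant of a Hermitian form on polynomials is taken in the monomial basis.

\subsection{Organization of the Paper}
Section~\ref{sec:model} gives the model and Section~\ref{sec:main} the results. Section~\ref{sec:prelim} collects tools. The upper and lower bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Five appendices contain the remaining proofs.

\section{System Model}\label{sec:model}
The output at time $k\in\mathbb Z$ is
\begin{equation}\label{eq:model}
y_k=H_kx_k+w_k,\qquad x_k\in\IC^T,\quad y_k\in\IC^R.
\end{equation}
The noise has i.i.d.\ $\CN(0,1)$ entries. The $RT$ entries of $H_k$ are independent copies of a stationary, circularly symmetric Gaussian process $(h_k)$ of unit variance. Input, fading, and noise are independent. We assume that $(h_k)$ has a spectral density that vanishes outside an interval of length $\mu\in(0,1)$ and is bounded away from zero on every compact subset of the interior of this interval. The flat and the Clarke--Jakes spectra are examples. We put $\nu\triangleq R\mu$.

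As in \cite{la05}, the capacity is $C(\rho)=\lim_{n}n^{-1}\sup I(x^n;y^n)$. The supremum is taken under the peak constraint $\|x_k\|^2\le\rho$ or under the average constraint $\sum_k\E\|x_k\|^2\le n\rho$. Our results hold for both, and also if the limit in $n$ is read as a limit inferior or superior. The number of degrees of freedom is $\chi\triangleq\lim_{\rho\to\infty}C(\rho)/\log\rho$.

\section{Characterization of the Number of Degrees of Freedom}\label{sec:main}
\subsection{Main Result}
A \emph{profile} is a vector $\alpha=(\alpha_1,\dots,\alpha_R)$ of real trigonometric polynomials with
\[
1\ge\alpha_1\ge\dots\ge\alpha_R\ge0,\qquad\alpha_i=0\ \text{ for }i>T.
\]
A real Lipschitz vector function $\beta$ on $\IT$ is a \emph{flattening} of $\alpha$, written $\beta\trianglelefteq\alpha$, if
\[
0\le\beta_j-\beta_{j+1}\le\alpha_j-\alpha_{j+1}\quad\text{for all }j.
\]
Define the linear function
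\begin{align}
\ell(\alpha,\beta)&\triangleq R\alpha_1-\nu\sum_{i=1}^R\alpha_i-\sum_{j=1}^{R-1}\big(R-j(1+\nu)\big)(\beta_j-\beta_{j+1})\label{eq:ell}\\
&=\sum_{i=1}^R\big[\beta_i+\alpha_1-\beta_1+\nu(\beta_i-\beta_R-\alpha_i)\big]\label{eq:ell2}
\end{align}
and the values
\begin{equation}\label{eq:formula}
\Upsilon(\alpha)\triangleq\inf\Big\{\int\ell(\alpha,\beta):\ \beta\trianglelefteq\alpha,\ \En(\beta)\le\En(\alpha)\Big\},\qquad\chi^*\triangleq\sup_{\text{profiles }\alpha}\Upsilon(\alpha).
\end{equation}

\begin{theorem}\label{th:main}
For all $T,R\ge1$ and $\mu\in(0,1)$, the number of degrees of freedom of the channel \eqref{eq:model} exists and equals $\chi^*$.
\end{theorem}
\begin{IEEEproof}
Combine Theorem~\ref{th:upper} in Section~\ref{sec:upper} and Theorem~\ref{th:lower} in Section~\ref{sec:lower}.
\end{IEEEproof}

The formula has the following informal reading. The circle is one period of the signaling scheme, and $\rho^{\alpha_i(z)}$ is the power in the $i$th strongest spatial direction at time $z$. The gaps of $\beta$ are the parts of the gaps of $\alpha$ that the receiver can resolve. Constant profiles give \eqref{eq:dc}. Levels that vary in time change the entropies by an energy times $\log^2\rho$ per period. This affects $\chi$ when the period is of order $\log\rho$, and it is the origin of the energy constraint in \eqref{eq:formula}.

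\subsection{When Dimension Counting Is Exact}
\begin{theorem}\label{th:closed}
Let $t\triangleq\lfloor R/(1+\nu)\rfloor$ and $r\triangleq\sqrt{1-(t+1)/R}$. Then $\dc\le\chi\le R/(1+\nu)$. Moreover:
\begin{enumerate}
\item[(i)] $\chi=\dc$ if $T\le t$, or if $t(R-t)\le R$, or if $\mu\notin\big(\frac{R-t}{tR(1+r)},\frac{r}{t+1}\big)$.
\item[(ii)] $\chi>\dc$ if $T>t$, $t(R-t)>R$, and $\mu=\frac{R-t}{R(t+1)}$.
\item[(iii)] If $\nu$ is fixed, $T\ge R$, and $R\to\infty$, then $\chi=R/(1+\nu)-o(1)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:closed}.
\end{IEEEproof}

\begin{cor}
We have $\chi=\dc$ for all $\mu\in(0,1)$ if and only if $T\le2$ or $R\le4$.
\end{cor}
\begin{IEEEproof}
The inequality $t(R-t)\le R$ holds when $t\le1$ or $R\le4$, so (i) gives sufficiency. If $T\ge3$ and $R\ge5$, then (ii) applies to $\mu=(R-2)/(3R)$, for which $t=2$.
\end{IEEEproof}

For example, let $T=3$ and $R=5$. Then $\chi=\dc$ for all $\mu\notin(0.183,0.211)$. At $\mu=1/5$, the dimension count gives $2$ for both two and three active antennas, whereas $\chi>2$.

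\section{Preliminaries}\label{sec:prelim}
\subsection{Reduction to Blocks}
Fix a small $\eta>0$ such that $1/\eta$ is an integer. We divide time into blocks of length $N$ and call $z_k\triangleq e^{2\pi\mathrm ik/N}$ the \emph{nodes}. Time $k$ is \emph{active} if $\eta N\le(k\bmod N)\le(1-\eta)N$. Multiplying $h_k$ by a known phase changes no entropy or mutual information, and we suppress such phases.

\begin{lemma}\label{lem:blocks}
For large $\rho$ there are a multiple $N$ of $1/\eta$ with $N\ge\log^2\rho$ and $\log N=o(\log\rho)$, and integers $(\mu-5\eta)N\le Q_-\le\mu N\le Q_+\le(\mu+3\eta)N$, such that the following hold at the active times:
\begin{enumerate}
\item[(a)] In each block, $h_k=p(z_k)+e_k$, where $p$ is a random polynomial of degree less than $Q_+$, $\E\int|p|^2\le1$, and $\E|e_k|^2\le1/\rho$. Both $p$ and $e_k$ are linear in $(h_k)$.
\item[(b)] The covariance $K$ of $(h_k)$ satisfies $K+\rho^{-1}I\succeq cK'$, with $c\in(0,1]$ independent of $\rho$. Here $K'$ is the covariance of a process that equals $p(z_k)$ in each block, where $p$ has degree less than $Q_-$ and i.i.d.\ $\CN(0,1/N)$ coefficients, drawn independently for each block.
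\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:blocks}.
\end{IEEEproof}

We write $A\lesssim A'$ if $A\le A'+C\eta N\log\rho+o(N\log\rho)$ with $C$ independent of $\eta$. Terms $O(N\log N)$ are negligible in this sense.

For an input block $x$, consider on row polynomials $p$ with values in $\IC^{1\times T}$ the form
\[
\|p\|_x^2\triangleq\int\|p\|^2+\frac1N\sum_{k=1}^N|p(z_k)x_k|^2.
\]
Let $f_q(x)$ be its log-determinant on the polynomials of degree less than $q$. By Sylvester's identity, $f_q(x)$ is the log-determinant of the output covariance at one antenna, given $x$, when the links are polynomials of degree less than $q$ with i.i.d.\ $\CN(0,1/N)$ coefficients.

\subsection{Toeplitz Determinants}
A \emph{weight} $W$ is a Lipschitz function on $\IT$ with positive definite $n\times n$ values. Let $D_q(W)$ be the log-determinant of $\int pWp^{\He}$ on row polynomials of degree less than $q$. By the Szeg\H{o}--Widom theorem \cite{wi76}, the limit
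\[
\Lambda(W)\triangleq\lim_{q\to\infty}\Big[D_q(W)-q\int\log\det W\Big]
\]
exists and is finite. The increments of $D_q$ are log-determinants of prediction errors, so they decrease to $\int\log\det W$. Hence
\begin{equation}\label{eq:szego}
D_q(W)-q\int\log\det W\quad\text{is nondecreasing in $q$ and lies in }[0,\Lambda(W)].
\end{equation}
Let $e^{\alpha_1}\ge\dots\ge e^{\alpha_n}$ be the eigenvalues of $W$. For $\beta\trianglelefteq\alpha$, let $W[\beta]$ have the eigenvectors of $W$ and the eigenvalues $e^{\beta_i}$.

\begin{lemma}\label{lem:widom}
(a) For every real Lipschitz function $v$,
\[
\Lambda(e^vW)=\Lambda(W)+2\En(v,\log\det W)+n\En(v).
\]
(b) If $\beta\trianglelefteq\alpha$, then $W[\beta]$ is a weight and
\[
\Lambda(W[\beta])-\En(\beta)\le\Lambda(W)-\En(\alpha).
\]
In particular, $\En(\alpha)\le\Lambda(W)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:widom}.
\end{IEEEproof}

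\subsection{Three Standard Facts}
\emph{(F1) Isotonic projection} \cite[Ch.~1]{rwd88}. Let $\Pi$ be the Euclidean projection onto the cone of nonincreasing vectors. It preserves the sum and the componentwise order, and it commutes with adding a constant. Furthermore,
\[
(\Pi\beta)_j-(\Pi\beta)_{j+1}\le(\beta_j-\beta_{j+1})^+,\qquad(\Pi\beta)_1\ge\beta_1,\qquad(\Pi\beta)_n=\min_j\frac{\beta_j+\dots+\beta_n}{n-j+1}.
\]
Any projection $P$ onto a closed convex set is firmly nonexpansive. By \eqref{eq:douglas}, it therefore satisfies $\En(P\beta)+\En(\beta-P\beta)\le\En(\beta)$.

\emph{(F2) Mahler measure.} Let $F$ be a polynomial of degree $d$ in $n$ variables, and let $|F|_\infty$ be the largest modulus of a coefficient. The mean of $\log|F|$ over $\IT^n$ differs from $\log|F|_\infty$ by at most $d\log(n+1)$ \cite[Sec.~1.1]{kps01}. We use this for $d,n=O(N)$, in the following forms.
\begin{itemize}
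\item At points with coordinates at most $N^{O(1)}$, trivially $|F|\le N^{O(N)}|F|_\infty$.
\item For a bounded number of such polynomials, there is thus a point of $\IT^n$ at which each satisfies $|F|\ge N^{-O(N)}|F|_\infty$.
\item For i.i.d.\ $\CN(0,v)$ arguments with $v\ge N^{-O(1)}$, we have $\E\log|F|\ge\log|F|_\infty-O(N\log N)$. This follows from Jensen's inequality, since the mean over a torus is convex in the logarithms of the radii.
\end{itemize}

\emph{(F3) Taylor approximation.} Let $g$ be a polynomial with $|g|\le K$ on the closed unit disk, where $K\ge1$. Then $\sum_{j\le10K}g^j/j!$ has modulus within a factor $2$ of $|e^g|$ on that disk.

\section{Upper Bound}\label{sec:upper}
\begin{theorem}\label{th:upper}
Under the average-power constraint, $\limsup_{\rho\to\infty}C(\rho)/\log\rho\le\chi^*$.
\end{theorem}

For an output block $y$ and a set $S$ of $Rq$ times, let $\Delta_S$ be the determinant of the square matrix with columns $(y_k;z_ky_k;\dots;z_k^{q-1}y_k)$, $k\in S$. Let $\delta(y)$ be the average of $\log|\Delta_S|^2$ over all such sets with $q=\lfloor(N-1)/R\rfloor$. In the next two statements, the implied constants depend only on $T$ and $R$.

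\begin{lemma}\label{lem:entropy}
Let $y=\bar y+w\in\IC^{R\times N}$, where $w$ has i.i.d.\ $\CN(0,1)$ entries and is independent of $\bar y$. With $L_y\triangleq\log(N+\E\|y\|^2)$,
\[
h(y)\le R\,\E\,\delta(y)+O\big(L_y+N\log(NL_y)\big).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:entropy}.
\end{IEEEproof}

\begin{pro}\label{pro:det}
Let $\mu N\le Q<N$. Let $y_k=H(z_k)x_k+w_k$, where $x$, $w$, and the matrix polynomial $H$ of degree at most $Q$ are deterministic and arbitrary. Put $L\triangleq\log(TN^2+N\|x\|^2)$ and $B\triangleq\log(N+L+\int\|H\|^2+\|w\|^2)$. Then
\[
R\,\delta(y)\le Rf_Q(x)+\chi^*NL+O\big(N\sqrt{LB}+NB\big).
\]
\end{pro}

\begin{IEEEproof}[Proof of Theorem~\ref{th:upper}]
We may assume that $N$ divides $n$. The inactive outputs contribute $\lesssim0$ per block to $h(y^n)$. In each block, set the inactive inputs to zero and call the result $x$. By Lemma~\ref{lem:blocks}(a), the corresponding output has the form required in Proposition~\ref{pro:det} with $Q=Q_+$, where the approximation error is absorbed in $w$. On average over the blocks, Jensen's inequality gives $\E L\le\log\rho+O(\log N)$ and $\E B=O(\log N)$. Lemma~\ref{lem:entropy} and Proposition~\ref{pro:det} thus give
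\[
(N/n)\,h(y^n)\lesssim R\,\E f_{Q_+}(x)+\chi^*N\log\rho,
\]
where $\E$ includes the average over the blocks.

To bound $h(y^n|x^n)$ from below, discard the inactive outputs. Replacing $K$ by $K+\rho^{-1}I$ increases the log-determinant of the conditional covariance at one antenna by at most $\|x^n\|^2/\rho$. Lemma~\ref{lem:blocks}(b) then gives $(N/n)h(y^n|x^n)\ge R\,\E f_{Q_-}(x)-O(N)$. Finally, by the Hadamard--Fischer inequality,
\[
f_{Q_+}(x)-f_{Q_-}(x)\le8\eta NT\log(1+\|x\|^2/N).
\]
Hence $NC(\rho)\lesssim\chi^*N\log\rho$. Let $\rho\to\infty$ and then $\eta\to0$.
\end{IEEEproof}

It remains to prove Proposition~\ref{pro:det}. We do so in four steps.

\subsection*{Step (i): The weight of a codeword}
Let the rows of the $T\times T$ polynomial $\Phi$ of degree $Q$ be orthonormal for $\|\cdot\|_x$ and orthogonal to all polynomials of lower degree. We use the matrix Bernstein--Szeg\H{o} theorem \cite{dgk78}, \cite[Sec.~3]{dps08}. It states that all zeros of $\det\Phi$ lie in the open unit disk and that $W_0\triangleq(\Phi^{\He}\Phi)^{-1}$ has two properties. First, $\int pW_0p^{\He}=\|p\|_x^2$ for $\deg p\le Q$. Second, the rows of $z^j\Phi$, $j\ge0$, are orthonormal for $W_0$ and orthogonal to the polynomials of degree less than $Q$.

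Consequently, $D_q(W_0)$ is affine in $q\ge Q$. Expanding $p=p_0+\sum_jc_jz^j\Phi$ with $\deg p_0<Q$ and using the triangle inequality, we also obtain $\|p\|_x^2\le(\deg p+1)\int pW_0p^{\He}$ for every $p$. Since $\int\|c\Phi\|^2\le\|c\|^2$ for all rows $c$, we have $\|\Phi\|^2\le Q+1$ on $\IT$.

Put $n\triangleq T+2R$, $\tilde x_k\triangleq(0;x_k;w_k)\in\IC^n$, and $W\triangleq I_R\oplus(Q+1)W_0\oplus I_R$. Then $W\succeq I$, its log-eigenvalues satisfy $\alpha_i=0$ for $i>T$, and
\begin{gather}
\sum_k|p(z_k)\tilde x_k|^2\le2(\deg p+1)(N+\|w\|^2)\int pWp^{\He},\label{eq:sample}\\
Q\int\sum_i\alpha_i+\Lambda(W)=D_Q(W)=f_Q(x)+O(NB).\label{eq:bs}
\end{gather}
Moreover, $\int e^{\alpha_1}\le(Q+1)\int\operatorname{tr}W_0\le e^L/N$. Lemma~\ref{lem:widom}(b) and Hadamard's inequality give $\En(\alpha)\le D_Q(W)=O(NL)$.

Define $\|f\|_*\triangleq\sup\{\En(f,g):g\text{ Lipschitz},\ |g|\le1\}$. We claim that
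\begin{equation}\label{eq:star}
\|\alpha_i\|_*=O(N),\qquad\big\|\,|f|\,\big\|_*\le2\|f\|_*.
\end{equation}
For the first claim, let $g\ge0$, add $\varepsilon g$ to the components $\alpha_i$ with $i>j$, and apply $\Pi$. The result $\beta$ satisfies $\beta\trianglelefteq\alpha$ and $\beta\ge\alpha$. By \eqref{eq:szego} and Lemma~\ref{lem:widom}(b),
\[
D_Q(W)\le D_Q(W[\beta])\le Q\int\sum_i\beta_i+\Lambda(W)+\En(\beta)-\En(\alpha).
\]
Using \eqref{eq:bs} and (F1) and letting $\varepsilon\downarrow0$, we get $nQ\int g+2\En(\sum_{i>j}\alpha_i,g)\ge0$. Taking $g=1-g_0$ with $|g_0|\le1$ bounds the norm of every tail sum by $nQ$, and the first claim follows.

For the second claim, let $\phi$ be smooth and convex with $|\phi'|\le1$, and let $g\ge0$. Then $\En(\phi(f),g)\le\En(f,\phi'(f)g)$, because this holds for the integrands in \eqref{eq:douglas}. Take $g=1+g_0$ and let $\phi$ tend to the modulus.

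\subsection*{Step (ii): Choice of a flattening}
In this step, vectors have the components $1,\dots,R$. Let $\mathcal F$ be convolution with the Fej\'er kernel that has frequencies $|m|<M\triangleq\lceil N/B\rceil$. This kernel is at most $N$, so $\mathcal F\alpha_1\le L$ by Jensen's inequality. Thus $\mathcal F\alpha/L$ is a profile. By \eqref{eq:formula}, there is $\beta^0\trianglelefteq\mathcal F\alpha$ with
\begin{equation}\label{eq:beta0}
\En(\beta^0)\le\En(\mathcal F\alpha),\qquad\int\ell(\mathcal F\alpha,\beta^0)\le\chi^*L+1.
\end{equation}
Set $\varphi^0\triangleq\beta^0-\mathcal F\alpha$, $\varphi\triangleq\mathcal F\varphi^0$, and $\beta\triangleq\Pi(\alpha+\varphi)$. Adding a constant to $\beta^0$, we arrange that $\int\varphi_1=0$. Since $\varphi_1\le\dots\le\varphi_R$, (F1) gives $\beta\trianglelefteq\alpha$ and $\beta_i\ge\alpha_i+\varphi_1$. It also gives
\begin{equation}\label{eq:less}
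\En(\beta)-\En(\alpha)\le2\En(\mathcal F\alpha,\varphi^0)+\En(\varphi^0)=\En(\beta^0)-\En(\mathcal F\alpha)\le0.
\end{equation}
Both $\alpha$ and $\varphi^0$ have energy $O(NL)$. Parseval's identity therefore shows that
\begin{equation}\label{eq:close}
\|\alpha-\mathcal F\alpha\|_{L^2}+\|\varphi-\varphi^0\|_{L^2}+\|\beta-\beta^0\|_{L^2}=O(\sqrt{LB})
\end{equation}
and that $\|\varphi_i\|_*=O(N\sqrt{L/B})$. The function $b\triangleq\beta_R$ is a minimum of $R$ averages of the $\alpha_i+\varphi_i$. By \eqref{eq:star},
\begin{equation}\label{eq:bstar}
\|b\|_*=O\big(N+N\sqrt{L/B}\big).
\end{equation}
Extend $\beta$ by $\beta_i\triangleq b$ for $R<i\le n$, and let $W'\triangleq W[\beta]$. Then $W'\succeq e^{\varphi_1}W$ and $W'\succeq e^bI$. By Lemma~\ref{lem:widom}(b) and \eqref{eq:less},
\begin{equation}\label{eq:Wprime}
\Lambda(W')\le\Lambda(W)+(n-R)\En(b).
\end{equation}

\subsection*{Step (iii): Passage through the channel}
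Let $\tilde H\triangleq(H\ \ I_R)+G_0$, where $G_0$ is a constant matrix with i.i.d.\ $\CN(0,1)$ entries. Let $\tilde y_k\triangleq(I_R\ \ \tilde H(z_k))\tilde x_k$. For $G_0=0$ this is $y_k$. Each $\Delta_S$ is a polynomial in $G_0$, so subharmonicity gives $\delta(y)\le\E\,\delta(\tilde y)$. Define
\[
G\triangleq\begin{pmatrix}I_R&\tilde H\\0&I\end{pmatrix},\qquad V\triangleq GW'G^{\He}.
\]
Let $V_1$ be the leading $R\times R$ block of $V$, and let $V_2$ be its Schur complement. Put $\gamma\triangleq\log\det V_1-\sum_{i\le R}\beta_i$.

We have $\gamma\le R\log(1+\|\tilde H\|^2)$. The $R$ leading eigenvectors of $W'(z)$ can be chosen within the last $T+R$ coordinates. If $P$ collects them, then $\gamma(z)\ge\log|\det\tilde H(z)P|^2$. By Jensen's formula, the mean of the right-hand side is at least $\E\log|\det G_0P|^2$, which is a constant. Hence $\sup_z\E|\gamma(z)|=O(B)$. The functional $\En(b,\cdot)$ is integration against a measure of total variation $\|b\|_*$ that does not depend on $G_0$. By \eqref{eq:bstar},
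\begin{equation}\label{eq:gamma}
N\,\E\int|\gamma|+\E|\En(b,\gamma)|=O\big(NB+N\sqrt{LB}\big).
\end{equation}

The map $p\mapsto pG$ embeds the polynomials of degree less than $q$ into those of degree less than $q+Q$. If one form dominates another, the ratio of their determinants can only decrease on a subspace. Thus
\[
D_q(V)-D_q(e^bGG^{\He})\le D_{q+Q}(W')-D_{q+Q}(e^bI).
\]
Let $q\to\infty$. Since $\det G=1$, Lemma~\ref{lem:widom}(a) yields
\begin{equation}\label{eq:V}
\Lambda(V)\le\Lambda(W')+Q\int\sum_{i\le R}(\beta_i-b)+\Lambda(GG^{\He}).
\end{equation}
After a substitution of determinant one, the form of $GG^{\He}$ is $\int\|p_1\|^2+\int\|p_2\|^2$ plus the squared norm of the part of $p_1\tilde H$ of degree at least $q$. The last term has rank at most $nQ$. Therefore $\E\,\Lambda(GG^{\He})=O(NB)$.

Next, $\int pVp^{\He}\ge\int p_2V_2p_2^{\He}$ implies $D_q(V)\ge D_q(V_1)+D_q(V_2)$, and so $\Lambda(V)\ge\Lambda(V_1)+\Lambda(V_2)$. We have $\log\det V_2=(n-R)b-\gamma$. From $\Lambda(e^{-b}V_2)\ge0$ and Lemma~\ref{lem:widom}(a), we get $\Lambda(V_2)\ge(n-R)\En(b)-2\En(b,\gamma)$. Together with \eqref{eq:Wprime} and \eqref{eq:V}, this gives
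\begin{equation}\label{eq:V1}
\Lambda(V_1)\le\Lambda(W)+Q\int\sum_{i\le R}(\beta_i-b)+\Lambda(GG^{\He})+2\En(b,\gamma).
\end{equation}

\subsection*{Step (iv): The determinant}
Write $\varphi_1=2\operatorname{Re}g$ with a polynomial $g$ of degree less than $N$ and $|g|=O(N\sqrt L)$. By (F3), there is a polynomial $a$ of degree $e^{O(B)}$ such that $|a|^2$ is within a factor $4$ of $e^{\varphi_1}$. Let $q=\lfloor(N-1)/R\rfloor$. For $\deg p<q$, inequality \eqref{eq:sample} applied to $a\,p\,(I_R\ \ \tilde H)$ gives
\[
\sum_{k\in S}e^{\varphi_1(z_k)}|p(z_k)\tilde y_k|^2\le e^{O(B)}\int pV_1p^{\He}.
\]
The form on the left has determinant $|\Delta_S|^2\prod_{k\in S}e^{\varphi_1(z_k)}$. Since $\sum_{k=1}^N\varphi_1(z_k)=0$, averaging over $S$ yields $\delta(\tilde y)\le D_q(V_1)+O(NB)$. Now insert \eqref{eq:szego}, \eqref{eq:V1}, \eqref{eq:gamma}, and \eqref{eq:bs}:
\[
R\big(\delta(y)-f_Q(x)\big)\le\int\sum_{i\le R}\big[Rq(\beta_i-\varphi_1)+RQ(\beta_i-\beta_R-\alpha_i)\big]+O\big(NB+N\sqrt{LB}\big).
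\]
Here $\beta_i-\varphi_1\ge0$ and $\beta_i-\beta_R-\alpha_i\le0$, so we may replace $Rq$ by $N$ and $RQ$ by $\nu N$. By \eqref{eq:close} and \eqref{eq:ell2}, the integral then becomes $N\int\ell(\mathcal F\alpha,\beta^0)+O(N\sqrt{LB})$. With \eqref{eq:beta0}, this proves Proposition~\ref{pro:det}.

\section{Lower Bound}\label{sec:lower}
\begin{theorem}\label{th:lower}
Under the peak-power constraint, $\liminf_{\rho\to\infty}C(\rho)/\log\rho\ge\Upsilon(\alpha)$ for every profile $\alpha$.
\end{theorem}

We may assume that $T\le R$. The parameters of the signaling scheme come from the problem dual to $\Upsilon(\alpha)$.

\begin{lemma}\label{lem:dual}
For every profile $\alpha$ and $\varepsilon>0$ there exist
\begin{itemize}
\item a number $\kappa>0$;
\item trigonometric polynomials $0\le\psi_1\le\dots\le\psi_T$, with $\psi_i\triangleq0$ for $i>T$;
\item bounded measurable functions $\sigma_0,\dots,\sigma_R\ge0$ with $\sigma_0\le1$ and $\sigma_j=0$ for $j\ge T$;
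\item measurable functions $0\le\tau_1\le\dots\le\tau_R$ with $\sum_i\tau_i=\nu$;
\end{itemize}
such that the functions $d_i\triangleq\sigma_{i-1}-\sigma_i+\tau_i$ have equal means and $h_1-Rh_2\ge\Upsilon(\alpha)-\varepsilon$, where
\begin{align*}
h_1&\triangleq\int\sum_{i=1}^R\big[\alpha_i+\sigma_0(\alpha_1-\alpha_i)\big]-\frac1\kappa\sum_{i<r}\En^*(d_i-d_r),\\
h_2&\triangleq\mu\int\sum_i(\alpha_i+\psi_i)+\kappa\,\En(\alpha+\psi)+\int\sum_{j=1}^{T-1}\sigma_j(\alpha_j-\alpha_{j+1}).
\end{align*}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:dual}.
\end{IEEEproof}

We fix these data and use i.i.d.\ input blocks. Then $NC(\rho)\ge h(y)-h(y|x)$, where $y$ consists of the active outputs of one block. We will show that
\begin{equation}\label{eq:goal}
h(y|x)\lesssim Rh_2N\log\rho,\qquad h_1N\log\rho\lesssim h(y).
\end{equation}
Theorem~\ref{th:lower} follows by letting $\rho\to\infty$, $\eta\to0$, and $\varepsilon\to0$ in this order. In this section, constants in $O(\cdot)$ may depend on everything except $\rho$.

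\subsection{The Input Distribution}
Let $L\triangleq\log\rho-C_0\log N$ with a large constant $C_0$, and let $M\triangleq\lceil\kappa N/L\rceil$ and $\theta\triangleq1-7\eta/\mu$. A finite subset of $\IT$ has \emph{density} $d$ if every arc $I$ contains $\theta N\int_Id(z^M)+O(1)$ of its points.

By rounding cumulative densities, choose a set $\Omega_0$ of nodes with density $\sigma_0$, sets $\Omega_j$ with densities $\sigma_j$ (empty for $j\ge T$), sets $Z_r$ with densities $\tau_r$, and, for $i<r$, subsets $Z_{ri}\subseteq Z_r$ with densities $\tau_r-\tau_i$. We arrange that
\begin{equation}\label{eq:count}
|Z_{ri}|=|\Omega_{i-1}|-|\Omega_i|-|\Omega_{r-1}|+|\Omega_r|.
\end{equation}
Indeed, this holds up to $O(1)$ because $\int d_i=\int d_r$. Adding $C(T-j)^2$ points to $\Omega_j$ for $0\le j<T$, with a large constant $C$, makes the right-hand side nonnegative. We then adjust $Z_{ri}$ and $Z_r$ by $O(1)$ points. Finally, we move the points outside $\Omega_0$ by $O(1/N)$, so that they are at distance at least $N^{-2}$ from each other and from all nodes. The set $Z\triangleq\bigcup_rZ_r$ has the constant density $\nu$.

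By Koksma's inequality, the sum of a function $g$ over a set of density $d$ equals $\theta N\int g(z)d(z^M)$, up to a constant times the variation plus the supremum of $|g|$. The kernel $\log\max\{|z-z'|,N^{-2}\}$ has variation $O(\log N)$. Applying the inequality twice, we find for points $p$ with bounded integer charges $n_p$ of signed density $d$ that
\begin{equation}\label{eq:gas}
\sum_{p\ne p'}n_pn_{p'}\log|p-p'|=-\frac{\theta^2N^2}{M}\En^*(d)+O(N\log N).
\end{equation}
We now move the points of $\Omega_j$, $j\ge1$, radially to modulus $1-N^{-3}$. This changes \eqref{eq:gas} by $O(N)$.

Given residues $\epsilon_\omega$, define a lower unitriangular $R\times R$ matrix $U(z)$ by its columns
\begin{equation}\label{eq:U}
U_R\triangleq\ev_R,\qquad U_j(z)\triangleq\ev_j+\sum_{\omega\in\Omega_j}\frac{\epsilon_\omega\,U_{j+1}(\omega)}{z-\omega}.
\end{equation}
It is the direct sum of a $T\times T$ block and an identity matrix. The input is
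\[
x_k\triangleq U(z_k)\Gamma_ku_k,\qquad\Gamma_k\triangleq\diag\big(e^{L\alpha_i(z_k^M)/2}\big)_{i\le R},
\]
where $u_k$, and hence $x_k$, vanishes outside the first $T$ coordinates.

The random parameters are the entries of $u_k$, the residues $\epsilon_\omega$, and the poles $\omega$. They are independent and uniform on disks of radii $1$, $1$, and $N^{-4}$, respectively. The centers are $u_k=\ev_1$, residues of modulus one to be chosen below, and the points constructed above. Both $U$ and $U^{-1}$ have norm at most $N^{O(1)}$ on $\IT$, so the peak constraint holds for large $C_0$.

\subsection{Upper Bound on $h(y|x)$}
By Lemma~\ref{lem:blocks}(a), the coefficients of $p$ have covariance at most $I$, and the errors have covariance at most $(N/\rho)I$. Hence $h(y|x)\le R\,\E f_{Q_+}(x)+O(N\log N)$.

Fix the parameters and restrict $U$ to its $T\times T$ block. Let
\[
A_j(z)\triangleq L(\alpha_j+\psi_j)(z^M)=2\operatorname{Re}g_j(z),\qquad W\triangleq U\diag(e^{A_j})U^{\He},
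\]
with polynomials $g_j$ of degree $O(M)$ and size $O(L)$. By (F3), the functions $e^{\pm g_j}$ are comparable to polynomials of degree $O(N)$. Let $\pi_j$ be the one for $e^{-g_j}$.

A rational function $f$ of degree $O(N)$ whose finite poles lie in $|z|\le1-N^{-3}/2$ satisfies $\max_\IT|f|^2\le N^{O(1)}\int|f|^2$. This is seen by expanding it in monomials and the orthonormal Takenaka--Malmquist functions of the poles. Applying this to $pU_j$ times the approximant of $e^{g_j}$ gives $\|p\|_x^2\le N^{O(1)}\int pWp^{\He}$ for $\deg p<Q_+$. Choose $q=O(N)$ larger than $Q_+$ and all $\deg\pi_j$. By \eqref{eq:szego},
\begin{equation}\label{eq:cost1}
f_{Q_+}(x)\le D_q(W)-(q-Q_+)\int\sum_jA_j+O(N\log N).
\end{equation}

For $\deg p<q$, write
\[
pU_j=P_j+\pi_j\sum_{\omega\in\Omega_j}\frac{\epsilon_\omega r_\omega}{z-\omega},\qquad r_\omega\triangleq\frac{(pU_{j+1})(\omega)}{\pi_j(\omega)}.
\]
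By \eqref{eq:U}, $P_j$ is a polynomial of degree less than $q$. The map $p\mapsto P$ is unitriangular, and
\[
\int pWp^{\He}\le N^{O(1)}\big(\|P\|_A^2+\|r\|^2\big),\qquad\|P\|_A^2\triangleq\sum_j\int e^{A_j}|P_j|^2.
\]
For $\omega\in\Omega_j$ we have
\[
r_\omega=\frac{\pi_{j+1}(\omega)}{\pi_j(\omega)}\Bigg[\frac{P_{j+1}(\omega)}{\pi_{j+1}(\omega)}+\sum_{\omega'\in\Omega_{j+1}}\frac{\epsilon_{\omega'}r_{\omega'}}{\omega-\omega'}\Bigg].
\]
This has the form $(I-DK_1)r=DK_2P$. Here $D$ is diagonal with entries $D_\omega=\pi_{j+1}(\omega)/\pi_j(\omega)$, and $K_1$ is strictly triangular with norm at most $N^{O(1)}$. Cauchy's estimate for $P_je^{g_j}$ gives the same bound for $K_2$ in a basis that is orthonormal for $\|\cdot\|_A$.

By Sylvester's identity, the determinant of $\|P\|_A^2+\|r\|^2$ relative to $\|P\|_A^2$ is the Gram determinant of the rows of $(I-DK_1\ \ DK_2)$. By Hadamard's inequality, it is at most $N^{O(N)}\prod_\omega(1+|D_\omega|^2)$. Since $\psi_j\le\psi_{j+1}$, the term $\log(1+|D_\omega|^2)$ is at most $L(\alpha_j-\alpha_{j+1})(z^M)+O(1)$, where $z$ is the point of $\IT$ from which $\omega$ was obtained. With $D_q(e^{A_j})\le q\int A_j+\En(A_j)$ and Koksma's inequality, we get
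\[
D_q(W)\le\sum_j\Big[q\int A_j+\En(A_j)\Big]+NL\int\sum_{j=1}^{T-1}\sigma_j(\alpha_j-\alpha_{j+1})+O(N\log N).
\]
We have $\sum_j\En(A_j)=L^2M\,\En(\alpha+\psi)$. Together with \eqref{eq:cost1}, this proves the first part of \eqref{eq:goal}.

\subsection{Lower Bound on $h(y)$}
\subsubsection*{Step (i), reduction to one Jacobian}
Let $H^0$ be a matrix polynomial of degree less than $Q_-$ with bounded coefficients. Let $J$ be the Jacobian of $(H(z_k)x_k)_{k\le N}$ with respect to the coefficients of $H$ and the input parameters, evaluated at $H^0$ and at the centers of the disks. We claim that
\begin{equation}\label{eq:jac}
\log\det(I+JJ^{\He})\lesssim h(y).
\end{equation}
By the Cauchy--Binet formula, some minor $F$ of $J$ satisfies $|F|^2\ge e^{-O(N)}\det(I+JJ^{\He})$.

Add independent white fading of variance $1/\rho$ to $H_k$. By Lemma~\ref{lem:blocks}(b), the sum can be written at the active times as $H(z_k)+H_k'$, where $H$ has i.i.d.\ $\CN(0,c/N)$ coefficients and $H'$ is independent of $H$. Put $H_k'=0$ at the other times. Let $v$ consist of those entries of $((H(z_k)+H_k')x_k)_k$ that index the rows of the minor.

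An active entry of $v$ differs from the corresponding entry of $y$ by a variable of second moment at most $2$. The at most $R(2\eta N+2)$ other entries have second moment at most $\rho$. Hence $h(v|y)\lesssim0$. Since $h(y|v)\ge h(w)\ge0$, we obtain $h(v)\lesssim I(v;y)\le h(y)$.

Condition on $H'$ and on all variables that do not index a column of the minor. Then $v$ is a rational function of degree $N^{O(1)}$ of the $O(N)$ remaining variables, whose entropy is at least $-O(N\log N)$. By B\'ezout's theorem, each value has at most $N^{O(N)}$ regular preimages. The change of variables for finite-to-one maps, as in \cite[Lemmas~7 and~8]{ko14}, gives
\[
h(v)\ge\E\log|\tilde F|^2-O(N\log N),
\]
where $\tilde F$ is the Jacobian determinant at the random point. By subharmonicity, replacing the input parameters by their centers does not increase this expectation. The resulting polynomial in $H$ has as its top homogeneous part the minor for $H'=0$, whose value at $H^0$ is $F$. Now (F2) gives \eqref{eq:jac}.

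\subsubsection*{Step (ii), a square subsystem}
Let $s_\zeta\in\IC^R$, $\zeta\in Z$, be bounded vectors. Suppose that $H$ is an $R\times R$ polynomial of degree less than $Q_-$ with bounded coefficients and
\begin{equation}\label{eq:kernel}
H(\zeta)U(\zeta)s_\zeta=0,\qquad\zeta\in Z.
\end{equation}
Its first $T$ columns serve as $H^0$. Denote variations by a dot, and take $\dot H=HY$ with
\[
Y(z)\triangleq\sum_{i<r}\sum_{\zeta\in Z_{ri}}c_{\zeta,i}\,\frac{U(\zeta)s_\zeta\ev_i^{\mathrm T}U(\zeta)^{-1}}{z-\zeta}.
\]
By \eqref{eq:kernel}, $\dot H$ is a polynomial of degree less than $Q_-$ and of norm at most $N^{O(1)}\|c\|$. The noiseless output varies by
\[
H(z_k)U(z_k)\big[\Gamma_k\dot u_k+e^{L\alpha_1(z_k^M)/2}\,\Xi(z_k)\ev_1\big],\qquad\Xi\triangleq U^{-1}(\dot U+YU).
\]
We may also let the components $i>T$ of $\dot u_k$ vary. They multiply the vectors $H(z_k)\ev_i$, which are accounted for, up to a factor $N^{O(1)}$, by the identity matrix in \eqref{eq:jac}.

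As free variables we use all of $\dot u_k$ for $z_k\notin\Omega_0$, its first component for $z_k\in\Omega_0$, and the numbers $c_{\zeta,i}$, $\dot\epsilon_\omega$, and $\epsilon_\omega\dot\omega$. Let $\mathcal M$ be the linear map from the last three groups to $(\Xi_{r1}(z))_{r\ge2,\,z\in\Omega_0}$. Summing \eqref{eq:count} over $i<r$ shows that $\mathcal M$ is square. A node outside $\Omega_0$ contributes the factor $\det\Gamma_k$ to the determinant of the subsystem, and a node in $\Omega_0$ contributes $e^{RL\alpha_1(z_k^M)/2}$. By Koksma's inequality,
\begin{align}
\log\det(I+JJ^{\He})\ge{}&NL\int\sum_i\big[\alpha_i+\theta\sigma_0(\alpha_1-\alpha_i)\big]+\log|\det\mathcal M|^2\notag\\
&+\sum_k\log|\det H(z_k)|^2-O(N\log N).\label{eq:square}
\end{align}

\subsubsection*{Step (iii), Cauchy determinants}
The map $\mathcal M$ does not involve $H$, and its determinant is a polynomial in $(\epsilon,s)$. First take $s_\zeta=\ev_r$ for $\zeta\in Z_r$. Then $\Xi$ is strictly lower triangular and vanishes at infinity. Its residue at $\zeta\in Z_r$ is $\sum_ic_{\zeta,i}\ev_r\ev_i^{\mathrm T}$.

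Near $\omega\in\Omega_j$, put $\phi\triangleq\epsilon_\omega/(z-\omega)$ and $E\triangleq\ev_{j+1}\ev_j^{\mathrm T}$. By \eqref{eq:U}, $U=\hat U(I+\phi E)$, where $\hat U$ is unitriangular and holomorphic in $z$ and in the parameters. Hence
\[
\Xi=\hat\Xi+\phi(\hat\Xi E-E\hat\Xi)+\dot\phi E
\]
with $\hat\Xi$ holomorphic and strictly lower triangular. Thus $\Xi_{j+1,j}$ has the polar part $\dot\epsilon_\omega/(z-\omega)+\epsilon_\omega\dot\omega/(z-\omega)^2$. The only other poles at $\omega$ are simple and satisfy
\begin{equation}\label{eq:res}
\Res_\omega\Xi_{rj}-\epsilon_\omega\Xi_{r,j+1}(\omega)=0\quad(r>j+1),\qquad\Res_\omega\Xi_{j+1,i}+\epsilon_\omega\Xi_{ji}(\omega)=0\quad(i<j).
\end{equation}

So $\Xi_{ri}$ is the sum of its polar parts at $Z_{ri}\cup\Omega_i\cup\Omega_{r-1}$, with double poles on $\Omega_i$ if $r=i+1$. Regard all polar coefficients as unknowns, and append the left-hand sides of \eqref{eq:res} to the outputs of $\mathcal M$. These equations determine the additional unknowns recursively in $r-i$, with unit diagonal. The enlarged map therefore has determinant $\pm\det\mathcal M$.

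Each appended row is affine in one $\epsilon_\omega$, and each $\omega$ has $R-2$ rows. Up to sign, the coefficient of $\prod_\omega\epsilon_\omega^{R-2}$ is thus the determinant of the map that evaluates each $\Xi_{ri}$ on $\Omega_{i-1}\cup\Omega_r$. By \eqref{eq:count}, this map is a direct sum of square, possibly confluent, Cauchy matrices.

By Cauchy's formula, $\log|\det|^2$ of such a matrix is the left-hand side of \eqref{eq:gas}, with charge $+1$ at the evaluation points and minus the order at the poles. For the pair $(r,i)$, the signed density is $\sigma_{i-1}+\sigma_r-\sigma_i-\sigma_{r-1}-(\tau_r-\tau_i)=d_i-d_r$. A coefficient of a polynomial is at most its maximum on the torus. Hence we can fix the centers of the $\epsilon_\omega$ on $\IT$ so that
\begin{equation}\label{eq:M}
\log|\det\mathcal M|^2\ge-\frac{NL}{\kappa}\sum_{i<r}\En^*(d_i-d_r)-O(N\log N).
\end{equation}

\subsubsection*{Step (iv), choice of $s$ and $H$}
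Split the nodes into $1/\eta$ equispaced sets $S$ of $\eta N$ points. For each $S$, consider on row polynomials $p$ of degree less than $Q_-$ the functionals $p(\zeta)U(\zeta)s_\zeta$, $\zeta\in Z$, together with the entries of $p(z)$, $z\in S$.

Suppose that $U(\zeta)s_\zeta$ runs cyclically through $\ev_1,\dots,\ev_R$ as $\zeta$ goes around the circle. The matrix of the functionals then splits into $R$ Vandermonde matrices. Each has $(\mu-6\eta)N+O(1)\le Q_-$ points of constant density. By \eqref{eq:gas}, a maximal minor $F_S(s)$ has modulus at least $N^{-O(N)}$ at this $s$. By (F2), there is a single $s$ with unimodular entries for which \eqref{eq:M} holds and $|F_S(s)|\ge N^{-O(N)}$ for every $S$.

For this $s$, let $p$ be standard Gaussian in the subspace on which all $p(\zeta)U(\zeta)s_\zeta$ vanish. The covariance of $(p(z))_{z\in S}$ is a Schur complement in the Gram matrix of the functionals. Its determinant is at least $|F_S(s)|^2N^{-O(N)}$. Fischer's inequality, applied to each $S$, gives $\sum_k\log\det\operatorname{Cov}p(z_k)\ge-O(N\log N)$.

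Let the rows of $H$ be $R$ independent copies of $p$. Then $\E\log|\det H(z_k)|^2=\log\det\operatorname{Cov}p(z_k)-O(1)$, and normalizing the rows costs $O(\log N)$ per node. Hence some $H$ with bounded coefficients satisfies \eqref{eq:kernel} and $\sum_k\log|\det H(z_k)|^2\ge-O(N\log N)$. Inserting this and \eqref{eq:M} into \eqref{eq:square} and using \eqref{eq:jac}, we obtain the second part of \eqref{eq:goal}. Theorem~\ref{th:lower} is proved.

\section{Conclusion}
We determined the number of degrees of freedom of the noncoherent stationary bandlimited MIMO channel for all antenna numbers and Doppler bandwidths. Counting equations and unknowns gives the right answer at every bandwidth precisely for $T\le2$ or $R\le4$. For larger arrays it misses a gain that arises on the time scale $\log\rho$.

Three questions remain. We do not know a closed form for \eqref{eq:formula} inside the intervals of Theorem~\ref{th:closed}(i). Our proofs use that the Doppler spectrum occupies a single interval, and they do not cover spectra with several bands. Finally, we have not determined the terms of the capacity beyond $\chi\log\rho$, so our results do not say at which SNR the gain over $\dc$ becomes visible.

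\appendices
\section{Proof of Theorem~\ref{th:closed}}\label{app:closed}
The constant profile with $m\le\min\{T,R\}$ ones followed by zeros has $\Upsilon=\min\{m,R(1-m\mu)\}$. Hence $\chi\ge\dc$. The flattening $\beta=\nu\alpha/(1+\nu)$ gives $\ell\le R/(1+\nu)$. Put $s\triangleq R-t(1+\nu)\in[0,1+\nu)$ and $c\triangleq R-\nu(t+1)=t+s-\nu$.

\subsection{Proof of Property (i)}
If $T\le t$, then $\beta=\alpha$ gives $\ell=\sum_i\alpha_i\le T=\dc$. Let $T>t$, so that $\dc=\max\{t,c\}$. Choose $(\theta,\lambda)=(1,c^+)$ if $c\le t$, and $(\theta,\lambda)=(\nu/s,t)$ if $c>t$. Then $\nu/(1+\nu)\le\theta\le1$ and $0\le\lambda\le t$. We claim that
\begin{equation}\label{eq:cond}
\theta\lambda r\le t+1-\lambda.
\end{equation}
The condition $t(R-t)\le R$ is equivalent to $tr\le1$, which implies \eqref{eq:cond}. Suppose that $tr>1$. Then \eqref{eq:cond} reads $\mu\ge r/(t+1)$ in the first case and $\mu\le(R-t)/(tR(1+r))$ in the second. Both inequalities fail at the bandwidth where $c=t$, so this bandwidth lies in the excluded interval. The claim follows.

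Define, pointwise,
\[
u\triangleq\max\Big\{\alpha_R,\ \max_{t<j\le R}\frac{\alpha_1+\dots+\alpha_j-t}{j-\lambda}\Big\}\in[0,1].
\]
Let $\beta$ be the vector $(\theta\max\{\alpha_i,u\})_i$ minus the average of its components. Clearly $\beta\trianglelefteq\alpha$. For every $j$ we have $\sum_{i\le j}(\alpha_i-u)\le t-\lambda u$. If $u>\alpha_R$, equality holds for some $j>t$, and comparison with $j\pm1$ gives $\alpha_j\ge u\ge\alpha_{j+1}$. In all cases, $\alpha_{t+1}\ge u$ and $\Sigma\triangleq\sum_i(\alpha_i-u)^+\le t-\lambda u$.

The map $\alpha\mapsto\beta$ is continuous and piecewise affine on a convex set. Where $u=\alpha_R$, it is a contraction. On the piece with index $j$, split an increment of $(\alpha_1,\dots,\alpha_j)$ into its mean $m$ and a zero-sum part $d$. Then $u$ changes by $jm/(j-\lambda)$, and the increment of $\beta$ has squared norm
\[
\theta^2\Big(\|d\|^2+\frac{j(R-j)}{R}\frac{\lambda^2m^2}{(j-\lambda)^2}\Big)\le\|d\|^2+jm^2
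\]
by \eqref{eq:cond} and $j\ge t+1$. The map is therefore $1$-Lipschitz, and $\En(\beta)\le\En(\alpha)$. Since $\sum_i\alpha_i\ge\Sigma+(t+1)u$,
\begin{align*}
\ell&=R(1-\theta)\alpha_1+\theta Ru+\theta(1+\nu)\Sigma-\nu\sum_i\alpha_i\\
&\le R(1-\theta)+\big(\theta R-\nu(t+1)\big)u+\big(\theta(1+\nu)-\nu\big)(t-\lambda u).
\end{align*}
The last line equals $t+(c-c^+)u\le t$ in the first case and $c$ in the second.

\subsection{Proof of Properties (ii) and (iii)}
Take $\alpha=(1,\dots,1,a,0,\dots,0)$ with $t$ ones. A flattening has only the gaps $b\triangleq\beta_t-\beta_{t+1}\in[0,1-a]$ and $b'\triangleq\beta_{t+1}-\beta_{t+2}\in[0,a]$. By \eqref{eq:ell} and the energy constraint,
\begin{equation}\label{eq:two}
\ell=R-\nu(t+a)-sb+(1+\nu-s)b',\qquad\sum_{i<j}\En(\beta_i-\beta_j)\le R\,\En(\beta)\le R\,\En(a).
\end{equation}

For (ii), let $a=(1+\operatorname{Re}z)/2$. Here $s=\nu$ and $\dc=t$, so $\ell=t+\nu(1-a-b)+b'$. If $\Upsilon(\alpha)=t$, there would be feasible flattenings with $b\to1-a$ and $b'\to0$ in $L^1$. Keeping only the first Fourier coefficient in \eqref{eq:two} would give $t(R-t)|\hat a_1|^2\le R|\hat a_1|^2$, a contradiction.

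For (iii), let $a$ be the Fej\'er mean of order $m$ of the indicator of an arc of measure $p\triangleq s/(1+\nu)$. Since $t+p=R/(1+\nu)$, \eqref{eq:two} gives
\[
\int\ell=\frac{R}{1+\nu}+(1+\nu)\int\big[(1-a)b'-ab+(a-p)(b+b')\big].
\]
We have $(1-a)b'-ab\ge-a(1-a)$. Also $\En(b+b')\le R\,\En(a)/(t(R-t-1))$, which tends to zero for fixed $m$. So the variance of $b+b'$ tends to zero, and with it $\int(a-p)(b+b')$. Finally, $\int a(1-a)\to0$ as $m\to\infty$, uniformly in $p$.

\section{Proof of Lemma~\ref{lem:blocks}}\label{app:blocks}
Take the band to be $[0,\mu]$. Let $\varpi\colon\mathbb R\to[0,1]$ be smooth, supported in $(0,1)$, and equal to one on $[\eta,1-\eta]$. Put $\Psi(\xi)\triangleq N^{-1}\sum_k\varpi(k/N)e^{-2\pi\mathrm ik\xi}$. Let $\varepsilon_N$ be the supremum of $|\Psi|$ at distance at least $\eta$ from the integers. Summation by parts shows that $\varepsilon_N$ decays faster than every power of $N$. Let $N$ be the least multiple of $1/\eta$ with $N\ge\log^2\rho$ and $2N^2\varepsilon_N^2\le1/\rho$. Then $\log N=o(\log\rho)$.

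For (a), expand $\varpi(k/N)h_k=\sum_{j\bmod N}c_jz_k^j$. We have $\sum_j\E|c_j|^2\le1$. Moreover, $\E|c_j|^2\le\varepsilon_N^2$ unless $j/N$ is within $\eta$ of the band modulo one. The latter terms form $p$, up to a phase, and the others form $e_k$.

For (b), let $V$ have the columns $N^{-1/2}\varpi(k/N-l)z_k^j$, for all $l\in\mathbb Z$ and $2\eta\le j/N\le\mu-2\eta$. Then $\|V\|\le1$, and $VV^{\He}=K'$ at the active times, up to a phase. Let $P$ be the projection in $\ell^2(\mathbb Z)$ onto the band $[\eta,\mu-\eta]$. For fixed $j$, a combination of columns has the Fourier transform $N^{1/2}\Psi(\xi-j/N)\sum_lc_le^{-2\pi\mathrm ilN\xi}$. Summing over $j$ gives $\|(I-P)V\|\le N\varepsilon_N$. Hence $VV^{\He}\preceq2P+\rho^{-1}I$. By our assumption on the spectrum, $K\succeq2cP$ for some $c\in(0,1]$.

\section{Proof of Lemma~\ref{lem:widom}}\label{app:widom}
\subsection{Proof of Part (a)}
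Let $\mathsf T(a)$ be the Toeplitz operator with symbol $a$. After the substitution $z\mapsto1/z$, which preserves energies, Widom's formula \cite{wi76} reads $e^{\Lambda(W)}=\det\mathsf T(W)\mathsf T(W^{-1})$. We use the following facts for bounded symbols of finite energy \cite[Ch.~10]{bosi06}:
\begin{itemize}
\item $\mathsf T(e^a)-e^{\mathsf T(a)}$ is of trace class;
\item $\operatorname{tr}[\mathsf T(a),\mathsf T(b)]=\sum_{m\in\mathbb Z}m\operatorname{tr}(\hat a_{-m}\hat b_m)$;
\item $\det(e^Ae^Be^{-A}e^{-B})=e^{\operatorname{tr}[A,B]}$ if $[A,B]$ is of trace class (the Helton--Howe--Pincus formula \cite{heho73}).
\end{itemize}
Split $v=v_-+v_+$ into its antianalytic and analytic parts. Put $A=\mathsf T(v_-I)$, $B=\mathsf T(v_+I)$, and $C=\mathsf T(\log W)$. Then
\[
e^{\Lambda(e^vW)}=\det\big(e^A\mathsf T(W)e^Be^{-A}\mathsf T(W^{-1})e^{-B}\big)=e^{\Lambda(W)}\det\big(e^Ae^Ce^Be^{-A}e^{-C}e^{-B}\big).
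\]
The second equality holds because $\mathsf T(W^{\pm1})$ differs from $e^{\pm C}$ by a factor that is the identity plus a trace-class operator. The last determinant factors into three commutators and equals $\exp\operatorname{tr}([A,C]+[C,B]+[A,B])$. This trace is $2\En(v,\log\det W)+n\En(v)$.

\subsection{Proof of Part (b)}
With $b_j\triangleq\beta_j-\beta_{j+1}$, we have
\[
\log W[\beta]=\beta_nI+\sum_j\big[(\log W-\alpha_{j+1}I)^+-(\log W-(\alpha_{j+1}+b_j)I)^+\big].
\]
This is Lipschitz, so $W[\beta]$ is a weight. Let $X(\beta)\triangleq\Lambda(W[\beta])-\En(\beta)$. By part (a), $X$ does not change when the same function is added to all components. It suffices to show that shrinking one gap, say the $j$th, does not increase $X$.

Write vectors as $(A,B)$, where $A$ holds the first $j$ components. For $P\succ0$ and $P_1,P_2\succeq0$, we have $\det(P+P_1+P_2)\det P\le\det(P+P_1)\det(P+P_2)$. Apply this to the Toeplitz matrices and let $q\to\infty$. The linear terms and the energies cancel, and we obtain
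\begin{equation}\label{eq:sub}
X(A,B)+X(A',B')\le X(A,B')+X(A',B)\qquad\text{for }A\ge A',\ B\ge B',
\end{equation}
provided that all four vectors are flattenings of $\alpha$.

We must compare the flattenings $(A+g,B)$ and $(A,B)$ for a scalar function $g\ge0$. Shift so that $A_j=0$, and hence $A\ge0\ge B$. Then all vectors below are flattenings. Using \eqref{eq:sub} twice and the shift invariance,
\begin{align*}
X(A+g,B)-X(A,B)&\ge X(A+g,0)-X(A,0)=X(A,-g)-X(A,0)\\
&\ge X(0,-g)-X(0,0)=X(g,0).
\end{align*}
Applying this $m$ times with the increment $g/m$, and using $\Lambda\ge0$, gives $X(g,0)\ge mX(g/m,0)\ge-j\En(g)/m$. Thus $X(g,0)\ge0$, as required. The last assertion of the lemma is the case $\beta=0$.

\section{Proof of Lemma~\ref{lem:entropy}}\label{app:entropy}
As a polynomial in $w$, $\Delta_S$ has a coefficient that is a product of $R$ Vandermonde determinants, and hence has modulus at least $N^{-N^2}$. By (F2) and Hadamard's inequality, $\E\big|\log|\Delta_S|\big|\le N^{O(1)}L_y$. Let $\delta_q$ be the average of $\E\log|\Delta_S|^2$ over $|S|=Rq$, with $\delta_0=0$. Let $g_m$ be the average of $h(y_k|y_S)$ over $|S|=m$ and $k\notin S$. The $g_m$ are positive and nonincreasing, and the chain rule in a random order gives $h(y)=\sum_{m<N}g_m$.

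Let $S$, $I$, and $\{k\}$ be disjoint, with $|S|=R(q-1)$ and $|I|=R$. Almost surely, there is a unique monic $R\times R$ polynomial $P$ of degree $q-1$ with $P(z_l)y_l=0$ for all $l\in S$. (This is the usual basis of vector rational interpolation.) Its determinant is monic of degree $|S|$, so $\det P(z)=\prod_{l\in S}(z-z_l)$.

Let $E$ have the columns $P(z_i)y_i$, $i\in I$. Row operations give $|\Delta_{S\cup I}|=|\Delta_S||\det E|$. Put $c\triangleq E^{-1}P(z_k)y_k$. By Cramer's rule,
\[
|c_i|=\big|\Delta_{(S\cup I\cup\{k\})\setminus\{i\}}\big|\big/|\Delta_{S\cup I}|.
\]
Given $y_{S\cup I}$, the map $y_k\mapsto c$ is linear. Therefore
\[
h(y_k|y_{S\cup I})\le\sum_{i\in I}h(c_i)+\E\log|\det E|^2-\sum_{l\in S}\log|z_k-z_l|^2.
\]
In logarithmic polar coordinates, the maximum-entropy bound for a given absolute moment reads
\[
h(c_i)\le\E\log|c_i|^2+\log\big(2\pi e\,\E\big|\log|c_i|^2\big|\big).
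\]
Now average over $S$, $I$, and $k$. The terms $\E\log|c_i|^2$ average to zero by symmetry. The average of $\log|z_k-z_l|$ is nonnegative, because $\prod_{l\ne k}|z_k-z_l|=N$. Hence
\[
g_{Rq}\le\delta_q-\delta_{q-1}+O(\log(NL_y)),\qquad1\le q\le\lfloor(N-1)/R\rfloor.
\]
The lemma follows from $h(y)\le R\sum_{q\ge0}g_{Rq}$ and $g_0=O(L_y)$.

\end{document}
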